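\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Net}{\mathcal{N}}
\newcommand{\TB}{\mathcal{TB}}
\newcommand{\rNNI}{\mathrm{rNNI}}
\newcommand{\Tail}{\mathrm{Tail}_1}
\newcommand{\Head}{\mathrm{Head}_2}
\newcommand{\tri}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}

\title{Phylogenetic Network Space has Diameter $\Theta(m\log m)$\\ under Local Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Searches for an optimal phylogenetic network often proceed by local rearrangements. Three kinds of local move are known to connect the rooted binary networks with $n$ leaves and $k$ reticulations: rNNI moves, distance-1 tail moves and, for $k\geq1$, distance-2 head moves. We show that each of the three spaces has diameter $\Theta(m\log m)$, where $m=n+k$. This closes the gap between near-linear lower bounds and quadratic upper bounds. We also determine the diameter of the space of tree-based networks under rNNI moves and under distance-1 tail moves. It is $\Theta(m\log m)$ if there are at least two leaves, but $\Theta(k^2)$ if there is only one.
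\end{abstract}

\section{Introduction}
Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. There are too many networks to examine them all, so inference methods commonly walk from network to network by \emph{rearrangement moves}, each of which relocates one end of an arc. The move is \emph{local} if this end travels only a bounded distance. The diameter of the resulting space is the number of moves that even a perfectly guided search may need.

For trees, the standard local move is the nearest neighbour interchange~\cite{robinson}, and the diameter for $n$ leaves is $\Theta(n\log n)$~\cite{culik,stt,ltz}. Gambette et al.~\cite{gambette} extended this move to rooted networks, under the name rNNI, and proved that it connects the networks with $n$ leaves and $k$ reticulations. Janssen et al.~\cite{tail} showed that, apart from one small case, it is enough to move tails of arcs over distance one. For both moves they gave a lower bound of $\Omega(n\log n)$ on the diameter, and an upper bound that is quadratic in the size of the network. Janssen~\cite{head} proved that, for $k\geq1$, moving heads of arcs over distance two also connects the space, whereas distance one does not suffice.

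Diameters have been bounded for restricted classes as well, with the requirement that all intermediate networks belong to the class. Erd\H{o}s, Francis and Mezei~\cite{efm} obtained $O(kn+k^2+n\log n)$ for tree-based networks, under rNNI moves and under distance-1 tail moves. Van Iersel et al.~\cite{orchard} obtained $O(kn+n\log n)$ for orchard networks under rNNI moves. Both bounds are quadratic when $k$ is proportional to $n$. Our comparisons are with the journal literature; network spaces are also the subject of the thesis~\cite{thesis}, which we have not been able to consult.

In this paper, we determine the order of the diameter for all three local moves, for all $n$ and $k$ simultaneously. With $m=n+k$, it is $\Theta(m\log m)$ (Theorem~\ref{thm:all}). We then show that staying within the tree-based networks costs only a constant factor in the diameter, provided that $n\geq2$ (Theorem~\ref{thm:tb}). For $n=1$ this fails: the tree-based space has diameter $\Theta(k^2)$ (Theorem~\ref{thm:one}). Hence, the term $k^2$ in the bound of~\cite{efm} is needed precisely when there is a single leaf.

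The difficulty, compared with trees, is that no intermediate graph may contain a directed cycle or parallel arcs. As in~\cite{orchard}, we handle reticulations from earliest to latest and certify moves by time labellings. To avoid paying a linear price for each reticulation, we store the arcs that cross the current time in a balanced tree, arranged so that two arcs entering the same reticulation never become siblings. For head moves, we use the idea from~\cite{head} of letting a triangle travel through the network to imitate tail moves. The lower bound follows the encoding method of Sleator, Tarjan and Thurston~\cite{stt}, which has been applied to unrooted networks before~\cite{fhmw,jk}; we include a proof for completeness. Our contributions are the upper bounds and the quadratic lower bound for one leaf.

\section{Preliminaries}
In this section, we define networks and moves, and describe a way of sorting a tree that we will use twice. Logarithms are to base~$2$.

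\begin{definition}
A \emph{network} on $X=\{1,\dots,n\}$ is a directed acyclic graph without parallel arcs that has one \emph{root} (indegree~0, outdegree~1) and $n$ \emph{leaves} (indegree~1, outdegree~0) labelled bijectively by $X$. Every other node is \emph{internal}, and is a \emph{tree node} (indegree~1, outdegree~2) or a \emph{reticulation} (indegree~2, outdegree~1).
\end{definition}

We write $\Net(n,k)$ for the set of networks with $k$ reticulations, up to isomorphisms that preserve leaf labels. Throughout, $m=n+k$. Such a network has $m-1$ tree nodes and $2n+3k-1$ arcs. A \emph{time labelling} assigns real numbers to the nodes so that they strictly increase along arcs. A directed graph has a time labelling if and only if it is acyclic. We take the labels to be distinct when convenient.

\subsection{Rearrangement moves}
\begin{definition}[\cite{tail,head}]
Let $e$ and $f$ be distinct arcs of a network. Let $x$ be the tail of $e$ and a tree node, or the head of $e$ and a reticulation. \emph{Moving $x$ to $f$} consists of deleting $e$, subdividing $f$ with a node $x'$, suppressing $x$, and putting $e$ back with $x'$ in place of $x$. This is a \emph{tail move} or a \emph{head move}, respectively. It is a \emph{distance-$d$} move if, just before $x$ is suppressed, $x$ and $x'$ are joined by an undirected path with at most $d+1$ edges. It is \emph{valid} if the result is a network.
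\end{definition}

We abbreviate distance-1 tail moves by $\Tail$ and distance-2 head moves by $\Head$. An \emph{rNNI move} is a distance-1 tail or head move. Each of these moves can be undone by a move of the same kind. For a set $\mathcal C$ of networks, $\diam_{\mu}\mathcal C$ is the diameter of the graph on $\mathcal C$ whose edges are the valid moves of kind~$\mu$. Note that $\diam_{\rNNI}\mathcal C\leq\diam_{\Tail}\mathcal C$.

\subsection{Tree-based networks}
\begin{definition}[\cite{fs}]
A network is \emph{tree-based} if it has a spanning tree, directed away from the root, whose leaves are exactly those of the network. The $k$ arcs outside this spanning tree are its \emph{links}.
\end{definition}

We write $\TB(n,k)$ for the set of tree-based networks in $\Net(n,k)$. Each link runs from a tree node to a reticulation, and distinct links share no node. If $k\leq1$, every network is tree-based.

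\subsection{Sorting a tree}
Trees are rooted and binary, and have an additional arc entering their top node. A single leaf is a tree, and $(A,B)$ is the tree whose top node has subtrees $A$ and $B$. A \emph{cherry} is a pair of leaves with the same parent. The \emph{height} of a tree is the largest number of non-leaf nodes on a path from the top node to a leaf.

A \emph{rotation} replaces a subtree $(A,(B,C))$ by $(B,(A,C))$ or $(C,(A,B))$. Inside a network, it is a $\Tail$ move. To \emph{shift} a proper subtree $A$, we prune it and regraft it on another arc, passing one node at a time along the path between the old and the new arc. Each step is a rotation that involves the parent of~$A$. We call this parent the \emph{moving node}.

Let $R$ be a fixed \emph{reference tree} of height at most $h$. For a non-empty set $S$ of its leaves, $R|S$ denotes the restriction of $R$ to $S$.

\begin{definition}
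Let $T$ be a tree whose leaves are leaves of $R$. We call $T$ \emph{$S$-tidy} if it arises from $R|S$ by replacing each $p\in S$ by a tree $A_p$ that contains $p$. The trees $A_p$ are its \emph{blocks}.
\end{definition}

Any tree $(A,B)$ is $\{p,q\}$-tidy for all leaves $p$ of $A$ and $q$ of $B$. If $S$ contains all leaves of an $S$-tidy tree, then this tree is $R|S$. The next lemma takes us from the first situation to the second.

\begin{lemma}\label{lem:split}
Let $T$ be $S$-tidy, with a block $A_p=(A',A'')$ where $p$ is in $A'$. Let $q$ be a leaf of $A''$. Then a shift of $A''$, consisting of at most $2h$ rotations, makes $T$ into an $(S\cup\{q\})$-tidy tree. Every cherry that occurs during the shift is a cherry of $T$, of $R|S$ or of $R|(S\cup\{q\})$.
\end{lemma}
\begin{proof}
After pruning $A''$, the tree is still $S$-tidy. Shift $A''$ to the arc of $R|S$ on which $q$ is attached in $R|(S\cup\{q\})$. It passes only non-leaf nodes of $R|S$, and at most $2h$ of them. At an intermediate position, $A''$ is attached between two such nodes, so its sibling is not a leaf. Thus each cherry lies inside a block, or consists of two one-leaf blocks that are siblings in $R|S$ or in $R|(S\cup\{q\})$.
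\end{proof}

We call this operation a \emph{split}.

\section{The space of all networks}
We first transform an arbitrary network into a fixed one by $\Tail$ moves. We then imitate this sequence with head moves, and finally show that its length has the right order.

\subsection{Tail moves}\label{sec:tail}
Let $r_0$ be the root of a network, and let $r_1,\dots,r_k$ be its reticulations in the order of a time labelling. Cut the two arcs entering $r_j$ loose from it, and call their new ends $p_j$ and $p_j'$. These ends are \emph{twins}. A \emph{port} is such an end or a leaf of the network. After the cutting, the arc leaving $r_j$ enters a tree $T_j$ whose leaves are ports, and each port lies in exactly one of $T_0,\dots,T_k$. These trees satisfy the following.
\begin{itemize}
\item[(V1)] For $1\le j\le k$, both $p_j$ and $p'_j$ lie in trees $T_i$ with $i<j$.
\item[(V2)] No two twins form a cherry.
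\end{itemize}

\begin{observation}\label{obs:valid}
Any trees $T_0,\dots,T_k$ that partition the ports and satisfy (V1) and (V2) describe a network.
\end{observation}

Indeed, give $r_j$ the label $j$, the tree nodes of $T_j$ labels in $(j,j+1)$ that increase downwards, and the leaves of the network the label $k+1$. By (V1), this is a time labelling. Parallel arcs are the same thing as a cherry of twins.

Besides rotations, we use two other $\Tail$ moves. Suppose that $j\geq1$, that $T_j=(A,B)$, and that $p$ is a port of $r_j$. \emph{Lifting $A$ to $p$} replaces $T_j$ by $B$ and the port $p$ by $(p,A)$. This moves the tail of the arc entering $A$ up across $r_j$. The reverse move is a \emph{drop}.

Let $R_1$ be a tree of minimum height on $\{p_1,\dots,p_k\}$, and $R_2$ one on $\{p'_1,\dots,p'_k\}\cup X$. Our reference tree is $R=(R_1,R_2)$, or $R=R_2$ if $k=0$. We may take $h=\lceil\log m\rceil+1$. Twins are on different sides of the top node of $R$, which gives the following.

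\begin{observation}\label{obs:twins}
If $S$ is not itself a pair of twins, then $R|S$ has no cherry of twins.
\end{observation}

Put $q_j=p_{j+1}$ for $1\le j<k$, and let $q_k$ be the leaf $n$. The \emph{canonical network} $C(n,k)$ is given by $T_j=q_j$ for $1\le j\le k$, with $T_0$ the restriction of $R$ to the remaining $m$ ports. In this network, the reticulations form a directed path that ends in a leaf.

\begin{lemma}\label{lem:tail}
Let $m\geq4$. Every $N\in\Net(n,k)$ can be transformed into $C(n,k)$ by at most $(n+3k)(2\lceil\log m\rceil+3)$ valid $\Tail$ moves.
\end{lemma}
\begin{proof}
For $j=1,\dots,k$, choose a port $x_j$ of $T_j$. We are free to decide which port of $r_{j+1}$ is called $p_{j+1}$, so we may assume that
\begin{equation}\label{eq:name}
x_j\neq p'_{j+1}\qquad(1\le j<k).
\end{equation}
We proceed in stages. After stage $j$, the tree $T_0$ will be a restriction of $R$, we will have $T_i=q_i$ for $1\leq i\leq j$, and $T_{j+1},\dots,T_k$ will be untouched. Thus we reach $C(n,k)$ after stage~$k$. By Observation~\ref{obs:valid}, it suffices to check (V1) and (V2) along the way.

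\emph{Stage 0.} The tree $T_0$ is not a single port. By (V2), there are ports $p,q$ on different sides of its top node that are not twins. Starting from $S=\{p,q\}$, apply splits until $T_0$ is a restriction of $R$. By Lemma~\ref{lem:split} and Observation~\ref{obs:twins}, no cherry of twins appears.

\emph{Stage $j\geq1$.} By (V1), the port $p_j'$ lies in $T_0$, as it is none of $q_1,\dots,q_{j-1}$. The stage has two parts.
\begin{itemize}
\item[(a)] As long as $T_j=(A,B)$ with $x_j$ in $B$, lift $A$ to $p_j'$, and apply splits until $T_0$ is again a restriction of $R$. At the end, $T_j=x_j$.
\item[(b)] If $x_j\neq q_j$, shift $q_j$ within $T_0$ to the arc entering $p'_j$ and drop it, so that $T_j=(q_j,x_j)$. Then lift $x_j$ to $p'_j$ and apply one split.
\end{itemize}

A lift moves ports into $T_0$, so it preserves (V1). The only cherry it can create consists of $p'_j$ and a port from $T_j$, and the latter is not $p_j$ by (V1). If $T_0=R|S$ before the lift, then $T_0$ is $S$-tidy after it. Here $S$ is not a pair of twins, by (V2), so the subsequent splits are valid as in stage~0.

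Now consider the shift in (b). The port $q_j$ does lie in $T_0$: by (V1) it lies in one of $T_0,\dots,T_j$, and it differs from $q_1,\dots,q_{j-1}$ and $x_j$. Let $S$ be the set of the other ports in $T_0$. If $k\geq2$, then $S$ contains $p_1,p_1',p'_2$, where for $j=1$ we use~\eqref{eq:name}. If $k=1$, then $n\geq3$, and $S$ contains $p_1,p'_1$ and a leaf other than $x_1$ and $q_1$. So $R|S$ has no cherry of twins. The shift takes at most $2h$ rotations. At its intermediate positions, $q_j$ is not in a cherry, and at its last position $q_j$ forms a cherry with $p_j'$, which is not its twin. The drop preserves (V1) by the definition of $q_j$, and (V2) by~\eqref{eq:name}.

It remains to count. The set $S$ with respect to which $T_0$ is tidy starts with two elements and ends with $m$. It gains one element in each split, and loses one in each of the at most $k$ executions of (b). Hence there are at most $m+k$ splits, and at most $m+2k$ shifts in total. Each lift is followed by a split, so there are also at most $m+2k$ lifts and drops. This gives at most $(m+2k)(2h+1)$ moves.
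\end{proof}

\subsection{Head moves}
A \emph{pseudo-network} is defined like a network, except that it may have parallel arcs. Let $v$ be a tree node of a pseudo-network $M$, with children $a$ and $b$. We obtain $M\tri v$ by replacing the two arcs leaving $v$ by
\[
(v,v'),\quad (v,y),\quad (v',y),\quad (v',a),\quad (y,b),
\]
where $v'$ and $y$ are new nodes. We say that $M\tri v$ has a \emph{triangle at $v$}. There are two orientations, depending on which child is called $b$. Moving the head of $(v,y)$ to $(v',a)$ is a distance-1 move that \emph{flips} one into the other. If $M$ is a network, then so is $M\tri v$.

The next lemma shows that a triangle can travel, and that rotations can be carried out wherever it is. It is a quantitative form of the technique in~\cite{head}.

\begin{lemma}\label{lem:gadget}
Let $(u,w)$ be an arc between tree nodes of a pseudo-network $M$. Let $M'$ be equal to $M$, or obtained from it by a rotation at this arc, and let $v,v'\in\{u,w\}$. If $M\tri v$ and $M'\tri{v'}$ are networks, then they are joined by at most $9$ valid $\Head$ moves, whatever the orientations of the triangles.
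\end{lemma}
\begin{proof}
The two networks differ only in a \emph{gadget} of four nodes, with one entering arc and three leaving arcs. We denote the leaving arcs, and their heads, by $a,b,c$. Let $Z(a;b,c)$ be the gadget entered at $w_1$, with arcs
\[
(w_1,w_2),\ (w_2,w_3),\ (w_3,y),\ (w_1,y),\qquad (y,a),\ (w_2,b),\ (w_3,c).
\]
We can apply the following moves to it.
\begin{itemize}
\item[(i)] Moving the head of $(w_1,y)$ to $(w_3,c)$ gives $Z(c;b,a)$.
\item[(ii)] Moving the head of $(w_1,y)$ to $(w_2,w_3)$ gives the tree $(b,(a,c))$ with a triangle at its upper node.
\item[(iii)] Moving the head of $(w_3,y)$ to $(w_2,b)$ gives the tree $(a,(b,c))$ with a triangle at its lower node.
\end{itemize}
The first two are distance-1 moves. The third is a distance-2 move, along the path through $w_1$ and~$w_2$.

Move (iii), a flip and the reverse of (iii) turn $Z(a;b,c)$ into $Z(a;c,b)$. Together with (i), this joins any two of the six gadgets $Z$ by at most $5$ moves. By (ii) and (iii), the initial and the final gadget are each within $2$ moves of a gadget $Z$, counting a possible flip. This gives at most $9$ moves.

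All these gadgets are acyclic, and each leaving arc can be reached from the entering arc. So exchanging one for another creates no directed cycle. Parallel arcs can only arise if two of the arcs $a,b,c$ have the same tail. This happens only for a triangle at the upper node. Up to a flip, which does not affect the two arcs concerned, such a gadget occurs only as the initial or the final one.
\end{proof}

\begin{lemma}\label{lem:lift}
Let the pseudo-network $M'$ arise from $M$ by a lift or a drop. Let $v$ be a tree node, where the moved node keeps its name. If $M\tri v$ and $M'\tri v$ are networks, with corresponding orientations, then they differ by one $\Head$ move.
\end{lemma}
\begin{proof}
By symmetry, we consider a lift. Let $r$ be the reticulation and $w$ its child, with subtrees $A$ and $B$, and suppose that $A$ is lifted to the port $p$. The same graph results if we take the arc that enters $r$ at the twin of $p$, and move its head to the arc entering $B$. If $v\neq w$, this head passes only $w$. If $v=w$, it passes $w$ and one other node of the triangle.
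\end{proof}

Before we can use these lemmas, we have to create a triangle.

\begin{lemma}\label{lem:triangle}
Let $k\geq1$ and $m\geq5$. Every $N\in\Net(n,k)$ can be transformed by at most $m+9$ valid $\Head$ moves into $M\tri v$, where $M\in\Net(n,k-1)$ and $v$ lies in the tree $T_0$ of $M$.
\end{lemma}
\begin{proof}
Let $r$ be a reticulation whose parents $x,z$ both lie in $T_0$, such as $r_1$, and let $c$ be its child. Let $y$ be the lowest common ancestor of $x$ and $z$. The two paths from $y$ to $r$ form an undirected cycle of length $\ell\leq m$. If $\ell\geq4$, we shorten it by one, keeping both parents of $r$ in $T_0$, as follows.

First suppose that $y\notin\{x,z\}$. At most one of $x,z$ is a parent of $c$, so we may assume that $z$ is not. Move the head of $(x,r)$ to the arc entering $z$. This is a distance-1 move. It creates no cycle, as $z$ is not an ancestor of $x$. It creates no parallel arcs, as $(z,c)$ was not an arc and $x$ is not the parent of $z$.

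Now suppose that $y=x$, say. Let $x,z_1,\dots,z_d=z$ be the path to $z$, where $d\geq2$, and let $s$ be the child of $z_1$ other than $z_2$. Move the head of $(z,r)$ to $(z_1,s)$. This is a distance-2 move, through $x$ and $z_1$. It creates no cycle, as $s$ is not an ancestor of $z$. It creates no parallel arcs, as $c\neq z_1$ and $z_1\neq z$.

After fewer than $m$ moves, we have $\ell=3$. The network is then $M\tri v$ for a pseudo-network $M$, with $v$ in $T_0$. We are done unless the children of $v$ in $M$ are twins $p,p'$, so assume that they are.

If the parent of $v$ is a tree node, rotate $(A,(p,p'))$ into $(p,(p',A))$. This makes $M$ a network, and takes at most $9$ moves by Lemma~\ref{lem:gadget}. Otherwise, $T_0=(p,p')$, and the reticulation with these ports is an ancestor of all remaining nodes. Its child is not a reticulation, by acyclicity, and not a leaf, as $m\geq5$. So we can lift a subtree to $p$. This makes $M$ a network, and takes one move by Lemma~\ref{lem:lift}.
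\end{proof}

\begin{lemma}\label{lem:head}
If $k\geq1$ and $m\geq5$, then $\diam_{\Head}\Net(n,k)=O(m\log m)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:triangle} to reach $M\tri v$. Using Lemma~\ref{lem:gadget} with $M'=M$, walk the triangle to the top node of $T_0$, in at most $9m$ moves. We now imitate the sequence of Lemma~\ref{lem:tail}, which turns $M$ into $C(n,k-1)$.

Each lift or drop takes one move, by Lemma~\ref{lem:lift}. Every rotation of the sequence belongs to a shift within $T_0$. Before each shift, walk the triangle to the moving node. Keep it there during the shift, at a cost of at most $9$ moves per rotation.

We claim that each of these walks passes at most $2h$ arcs. At the start and at the end of a shift, the moving node is a non-leaf node of a restriction of $R$, or lies on an arc entering one of its leaves. So it is within $h$ arcs of the top node of $T_0$. Between shifts, lifts and drops only add or remove a node directly above a port, so they do not change the depth of the other tree nodes of $T_0$. A drop takes the triangle out of $T_0$, but the lift that immediately follows returns it to the same place. This proves the claim.

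Each of the $O(m)$ shifts therefore costs at most $36h$ moves. Finally, walk the triangle back to the top node of $T_0$ and give it a fixed orientation. The resulting network depends only on $n$ and $k$.
\end{proof}

\subsection{The diameter}
For the lower bound, we compare the size of a ball with the size of the space.

\begin{lemma}\label{lem:ball}
From any $N\in\Net(n,k)$, at most $2^{3m}\,13^{2m+4D}$ networks can be reached by at most $D$ distance-2 head or tail moves.
\end{lemma}
\begin{proof}
Ignore directions. Give each internal node three numbered \emph{sockets}, and each other node one, so that the graph is a perfect matching of the sockets. Let $\varepsilon$ be an edge between distinct internal nodes $x$ and $y$. An \emph{interchange} at $\varepsilon$ chooses a socket of $x$ and a socket of $y$, neither on $\varepsilon$, and applies their transposition to the matching. Sliding an end of an arc across one node is an interchange. So $D$ moves amount to at most $2D$ interchanges, where we allow loops and parallel edges in between.

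Two interchanges on disjoint pairs of nodes commute, and neither affects the edge of the other. Assign each interchange to the \emph{round} after the latest round of an earlier interchange with which it shares a node, or to round~1 if there is none. We can then perform the interchanges round by round. Those in one round are disjoint, and each one in round $i+1$ shares a node with one in round $i$.

For round~1, list all internal nodes in a fixed order; there are fewer than $2m$. For round $i+1$, list the nodes used in round $i$. Record each interchange at one of its nodes that is listed for its round. This takes one of $3\cdot2\cdot2=12$ symbols, which specifies the edge and the two sockets. All other entries get a blank symbol. The resulting word has length at most $2m+4D$, and we pad it with blanks to this length. Given $N$, the word can be decoded round by round, so it determines the final undirected graph. This graph has at most $2^{3m}$ orientations.
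\end{proof}

\begin{lemma}\label{lem:count}
If $m\geq5$, then $|\TB(n,k)|\geq\max\{2,(m-2)!/2^m\}$.
\end{lemma}
\begin{proof}
There are at least $(n-1)!$ trees on $X$. This settles $k=0$, and also $k=1$ by putting a triangle at the top node. For $k\geq2$, subdivide the arc leaving the root of a tree by $s_1,\dots,s_k,r_1,\dots,r_k$, in this order. Add the arc $(s_1,r_1)$, and match $s_2,\dots,s_k$ to $r_2,\dots,r_k$ arbitrarily. The new nodes lie on a directed path, so their order, the matching and the tree can be read off from the network. We obtain at least $(n-1)!\,(k-1)!$ different tree-based networks. This number is at least $2$, and it equals $(m-2)!/\binom{m-2}{n-1}$.
\end{proof}

\begin{theorem}\label{thm:all}
Let $m=n+k\geq5$. The space $\Net(n,k)$ has diameter $\Theta(m\log m)$ under rNNI moves, under distance-1 tail moves and, if $k\geq1$, under distance-2 head moves. The implied constants are absolute. In particular,
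\[
\tfrac1{15}\,m\log m-O(m)\;\leq\;\diam_{\rNNI}\Net(n,k)\;\leq\;\diam_{\Tail}\Net(n,k)\;\leq\;2(n+3k)(2\lceil\log m\rceil+3).
\]
\end{theorem}
\begin{proof}
The upper bounds follow from Lemmas~\ref{lem:tail} and~\ref{lem:head}, by passing through the fixed network. By Lemmas~\ref{lem:ball} and~\ref{lem:count}, the diameter $D$ for any of the three moves satisfies $D\geq1$ and $4D\log13\geq m\log m-O(m)$. Finally, $4\log13<15$.
\end{proof}

The same count shows that, as $m\to\infty$, almost all pairs of networks are at distance at least $\frac1{15}m\log m$.

\section{The space of tree-based networks}
The sequence of Lemma~\ref{lem:tail} may leave the class of tree-based networks. Indeed, if $k$ is much larger than $n$, then a tree-based network cannot contain a large balanced tree whose leaves are all ports. We therefore use the balanced tree only for the $n$ lineages of the spanning tree, and sort the links separately.

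Fix a spanning tree as in the definition, with links $(s_i,r_i)$. We view the network as a tree on $X$ with $2k$ \emph{marks} on its arcs, namely the \emph{tails} $s_i$ and the \emph{heads} $r_i$. We call the non-leaf nodes of this tree \emph{branching nodes}, and the arc that leaves the root the \emph{trunk}. A marked tree describes a tree-based network if and only if the following hold.
\begin{itemize}
\item[(W1)] The nodes and marks have a time labelling that increases down the tree, and in which each $s_i$ is earlier than $r_i$.
\item[(W2)] There is no \emph{bead}, that is, no $s_i$ directly above $r_i$ on the same arc.
\end{itemize}

We use three operations on marked trees.
\begin{itemize}
\item[(M1)] Exchange two consecutive marks on an arc, at least one of which is a tail.
\item[(M2)] Move the highest mark of an arc leaving a branching node to the bottom of the arc entering that node, or the reverse.
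\item[(M3)] Rotate at an arc without marks.
\end{itemize}
Each is a $\Tail$ move. For (M1), we move the tail of the link. For (M2), we move the tail of the other arc leaving the branching node across the mark, so the type of the mark does not matter.

\subsection{At least two leaves}
In this subsection, the reference tree is $R=(n,R')$, where $R'$ is a tree of minimum height on the other leaves. We may take $h=\lceil\log n\rceil+1$. We first collect all marks on the trunk.

\begin{lemma}\label{lem:trunk}
Let $n,k\geq2$. Using $O(m\log n)$ valid $\Tail$ moves within $\TB(n,k)$, any marked tree can be transformed into the tree $R$ with all marks on the trunk.
\end{lemma}
\begin{proof}
Fix a time labelling with distinct labels. We first arrange that the two earliest marks are tails. If they are not, then the three earliest marks are $s_1,r_1,s_2$, after renumbering. Move $s_2$ upwards, decreasing its label, until it can be given a label just before that of $r_1$. It passes only branching nodes and possibly $r_1$, so this takes at most $n$ moves, and (W1) is preserved. After each move, $s_2$ is directly above the node it has just passed, so it is not in a bead. The only other new neighbours are the original parent and child of $s_2$. If this parent is a tail, then it is $s_1$, while the child is later than $r_1$. So no bead appears.

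We now process the marks and branching nodes in the order of this labelling. We maintain the following invariant.
\begin{quote}
The processed marks lie on the trunk. The tree is $S$-tidy, and the processed branching nodes are the non-leaf nodes of $R|S$. The unprocessed marks lie in the blocks or on the arcs entering them. The original labelling is still increasing on the unprocessed part.
\end{quote}
We regard the marks on an arc entering a block as part of the block. Initially, the marks on the trunk and the top branching node count as processed, and $|S|=2$. Let $z$ be the earliest unprocessed mark or branching node. It is at the very top of its block.

If $z$ is a branching node, apply Lemma~\ref{lem:split} to its block. The rotations are at arcs between $z$ and processed branching nodes, and these arcs have no marks. No two marks become consecutive.

If $z$ is a mark, move it to the bottom of the trunk by at most $h$ moves (M2). Until it arrives, it is alone on each arc that it enters. A bead would arise only if $z=r_i$ and the lowest mark of the trunk is $s_i$. In that case, the trunk holds at least two marks, because the two earliest marks are tails. Before moving $z$, we exchange $s_i$ with the mark $z'$ above it. The trunk will then end with $s_i,z',r_i$, and neither the exchange nor the arrival of $r_i$ creates a bead.

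To verify (W1) after any of these moves, label the marks on the trunk first, from top to bottom. Next label the processed branching nodes and $z$, in an order compatible with the current tree. Then label everything else in the original order. Each tail precedes its head, since marks are processed in time order and the exchanges only move tails earlier.

At the end, the tree is $R$. Each branching node costs at most $2h$ moves, and each mark at most $h+1$.
\end{proof}

\begin{lemma}\label{lem:stacks}
Let $n,k\geq2$. Using $O(k\log k)$ valid $\Tail$ moves within $\TB(n,k)$, the tree $R$ with all marks on the trunk can be transformed into a network that depends only on $n$ and $k$.
\end{lemma}
\begin{proof}
Call the arc entering $R'$ the \emph{left} arc, and the arc entering leaf $n$ the \emph{right} arc. Repeatedly take the lowest mark of the trunk, and move it to the left arc if it is a head and to the right arc if it is a tail. This creates no bead. Property (W1) is witnessed by labelling the marks of the trunk first, then those of the right arc, and then those of the left arc. After $2k$ moves, the trunk is empty. Renumber the links so that the left arc carries $r_1,\dots,r_k$ from top to bottom.

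We now have three stacks, all open at the top branching node: the trunk, the right arc, and the part of the left arc above $r_1$. One move (M2) transfers a tail between the trunk and either of the other stacks. However the tails are distributed, they can all be labelled before the heads, so (W1) holds. The only possible bead is $s_1$ directly above $r_1$. To rule it out, move all tails to the trunk, except that $s_2$ is passed on to the left arc as soon as it arrives. It stays directly above $r_1$ from then on.

We sort the other tails by radix sort, going through the $\lceil\log k\rceil$ binary digits of $i-1$ from least to most significant. For each digit, empty the trunk, putting $s_i$ on the left arc if its digit is $0$ and on the right arc otherwise. Then return the tails from the left arc, except $s_2$, followed by those from the right arc. This takes $2(k-1)$ moves and preserves the order within each of the two groups. In the end, the trunk carries the tails other than $s_2$ in increasing order of their indices, and the left arc carries $s_2,r_1,\dots,r_k$.
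\end{proof}

\begin{theorem}\label{thm:tb}
Let $n\geq2$ and $m=n+k\geq5$. The space $\TB(n,k)$ has diameter $\Theta(m\log m)$ under rNNI moves and under distance-1 tail moves.
\end{theorem}
\begin{proof}
For $k\leq1$, we have $\TB(n,k)=\Net(n,k)$, and Theorem~\ref{thm:all} applies. For $k\geq2$, the upper bound follows from Lemmas~\ref{lem:trunk} and~\ref{lem:stacks}. The lower bound follows from Lemmas~\ref{lem:ball} and~\ref{lem:count}, as in Theorem~\ref{thm:all}.
\end{proof}

\subsection{One leaf}
The sorting in Lemma~\ref{lem:stacks} needs a branching node. We now show that there is no substitute for it. A network in $\TB(1,k)$ has a directed path through all its nodes, which is unique by acyclicity. So the network is described by a word in the marks. Let $\Phi(N)$ be the sum of the positions of the heads in this word, minus the sum of the positions of the tails.

\begin{lemma}\label{lem:potential}
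If $N,N'\in\TB(1,k)$ differ by one rNNI move, then $|\Phi(N)-\Phi(N')|\leq2$.
\end{lemma}
\begin{proof}
If the moved node $x$ passes no other node, then the networks are isomorphic. Otherwise, it passes exactly one node $y$. Contracting the arc between $x$ and $y$ gives the same directed graph $Q$ for $N$ and for~$N'$.

Suppose that $x$ and $y$ are consecutive in the word of $N$. Then $Q$ is acyclic, and has a unique directed path through all its nodes. The two nodes must be consecutive in $N'$ as well, since otherwise $Q$ would have a directed cycle. Hence all other nodes keep their positions, and $\Phi$ changes by at most~$2$.

Otherwise, $x$ and $y$ are the ends of a link of $N$. The contracted node has two entering and two leaving arcs, and the path between the ends of the link gives a directed cycle of $Q$ through it. As $N'$ is acyclic, the leaving and the entering arc of this cycle are attached to different nodes of $\{x,y\}$ in $N'$, and the arc between these nodes runs from the former to the latter. The former is then a tree node and receives the remaining entering arc. The latter is a reticulation and receives the remaining leaving arc. This is exactly the situation in $N$, so the networks are isomorphic.
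\end{proof}

\begin{theorem}\label{thm:one}
For $k\geq2$, we have
\[
\tfrac12(k-1)(k-2)\;\leq\;\diam_{\rNNI}\TB(1,k)\;\leq\;\diam_{\Tail}\TB(1,k)\;\leq\;4k^2 .
\]
\end{theorem}
\begin{proof}
The word $s_1\cdots s_k\,r_1\cdots r_k$ has $\Phi=k^2$. The word $s_1\,(s_2r_1)(s_3r_2)\cdots(s_kr_{k-1})\,r_k$ has $\Phi=3k-2$. Neither contains a bead, so Lemma~\ref{lem:potential} gives the lower bound.

A quadratic upper bound is due to~\cite{efm}; here is a direct argument. Number the links so that the heads appear in the order $r_1,\dots,r_k$. For $i=1,\dots,k$, move $s_i$ up to position $i$ using (M1). This preserves (W1), and $s_i$ is never directly above $r_i$ after a move. Any other new bead would come from a subword $s_j\,s_i\,r_j$ with $j>i$. This cannot occur, because $r_i$ lies between $s_i$ and $r_j$. So we reach $s_1\cdots s_k\,r_1\cdots r_k$ in at most $2k^2$ moves.
\end{proof}

\section{Discussion}
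We have shown that the diameter of network space has the same order, $m\log m$, for rNNI moves, distance-1 tail moves and distance-2 head moves. This is the order for trees with $m$ leaves. In this respect, neither the requirement of acyclicity nor the restriction to one end of the arcs makes the space harder to traverse. The proofs are constructive, and give a sequence of this length between any two networks in polynomial time.

Restricting a search to a subclass can have a larger effect. On one leaf, two tree-based networks can be $\Omega(k^2)$ moves apart within their class, while $O(k\log k)$ moves suffice if the search may leave it. A second leaf removes this difference between the diameters. We have not treated tree-based networks under head moves. The triangle in Lemma~\ref{lem:head} would have to follow the marks along the spanning tree, and it would be interesting to know whether this can be done at the same cost.

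Finally, we have made no attempt to optimize the constants in Theorem~\ref{thm:all}. In particular, our results do not tell whether the three diameters differ in their leading constants.

\end{document}
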